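# The exact minimum degree threshold for perfect subdivision tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every graph $H$ with an edge and all large $n$, we determine exactly the minimum degree that forces an $n$-vertex graph to be covered by vertex-disjoint subdivisions of $H$. This sharpens the asymptotic theorem of Lee and proves his conjecture that the error term is bounded. It also corrects the leading constant for a class of disconnected graphs $H$. The same method determines asymptotically the threshold for perfect tilings by members of any finite family of graphs with edges, which addresses a further problem of Lee.

## 1. Introduction

Let $H$ be a graph with at least one edge. A *tile* is a subdivision of $H$, possibly $H$ itself. A graph is *tileable* if its vertices can be covered by vertex-disjoint tiles. Let $\delta_{\rm sub}(n,H)$ be the least $k$ such that every $n$-vertex graph of minimum degree at least $k$ is tileable.

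For $X\subseteq V(H)$ and $Y=V(H)\setminus X$, put
$$a_X=|X|+e(H[Y]),\qquad b_X=|Y|+e(H[X]).$$
We call the pairs $(a_X,b_X)$ *types*. The reverse of a type is a type. Fix a type $(a,b)$ minimising $a/(a+b)$, and put
$$\theta=\frac a{a+b},\qquad g=\gcd\{b_X-a_X:X\subseteq V(H)\}.$$
These are the parameters of Lee [10]. In his notation $\theta=1-1/\xi(H)$ and $g=\mathrm{hcf}_\xi(H)$, except that we write $g=0$ instead of $\infty$. Counting degrees gives
$$b_X-a_X=e(H)-v(H)-\sum_{v\in Y}(d_H(v)-2).\tag{1}$$
So $g$ is the greatest common divisor of $e(H)-v(H)$ and the numbers $d_H(v)-2$. In particular, $g=0$ exactly when $H$ is 2-regular. Otherwise $1\le a<b$ and $\theta<1/2$.

### Previous results

Let $c(n,H)$ equal $\theta$ if $g=1$, equal $\max\{\theta,1/3\}$ if $g=2$ and $n$ is even, and equal $1/2$ otherwise. Lee [10] proved
$$\delta_{\rm sub}(n,H)\le c(n,H)\,n+o(n)$$
and stated a matching lower bound. He conjectured that $o(n)$ can be replaced by a constant $C_H$ [10, Conjecture 6.1].

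When $c(n,H)=1/2$, the conjecture follows from the theorem of Gould and Whalen [3] on spanning subdivisions. For $H$ with $h\ge3$ edges and no isolated vertices, and large $n$, Cheng, Wang and Yan [2] give the sufficient degree $(n+h)/2-1$, and Wang and Wei [13] give $n/2+\lfloor h/3\rfloor$. For 2-regular $H$, degree $n/2$ suffices by Babu and Diwan [1]. To my knowledge, the conjecture was open in general when $c(n,H)<1/2$, and exact values were known only for special graphs such as $K_2$ and unions of cycles.

### New results

Suppose $g\ge1$. The *difference* of a pair $(s,t)$ is $t-s$, and its *cost* is $bs-at$. Every type has non-negative cost.

For $r\in g\mathbb Z$, let $\kappa(r)$ be the least total cost of a finite list of types whose total difference is congruent to $r$ modulo $b-a$. Repetitions and the empty list are allowed. Thus $\kappa(r)$ is a shortest-path distance in $\mathbb Z/(b-a)$, and it is finite by the definition of $g$. Put $M=\max_r\kappa(r)$.

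If $g=1$, or if $g=2$ and $n$ is even, define
$$\beta(n)=1+\max\{s\in\mathbb Z:\ (a+b)s-an<\kappa(n-2s)\}.$$
Then $\beta(n+a+b)=\beta(n)+a$, and
$$\theta n\le\beta(n)<\theta n+\frac{M}{a+b}+1.\tag{2}$$

**Theorem 1.** *Let $H$ be a graph with at least one edge, and let $n$ be sufficiently large.*

**(i)** *If $g\notin\{1,2\}$, or if $g=2$ and $n$ is odd, then $\delta_{\rm sub}(n,H)=\lceil n/2\rceil$.*

**(ii)** *If $g=1$, or if $g=2$, $n$ is even and some component $J$ of $H$ has $v(J)+e(J)$ odd, then $\delta_{\rm sub}(n,H)=\beta(n)$.*

**(iii)** *If $g=2$, $n$ is even and every component $J$ of $H$ has $v(J)+e(J)$ even, then $\delta_{\rm sub}(n,H)=\max\{\beta(n),\lfloor (n+1)/3\rfloor\}$.*

*When $H$ is not 2-regular, the tiles can be chosen to have order bounded in terms of $H$.*

By (2), Theorem 1 proves Lee's conjecture. Section 7 evaluates the formula for all cliques and shows that $C_H$ cannot be an absolute constant.

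Case (ii) also corrects the lower bound in [10]. For the disjoint union $H=K_5\cup K_9$ we have $g=2$ and $\theta\le7/30$. For even $n$ the threshold is therefore at most $7n/30+O(1)$, rather than $(1/3+o(1))n$. The parity construction in [10] assumes that each tile lies in one component of the host graph, which can fail when $H$ is disconnected.

Lee also asked [10, Problem 6.2] for the threshold $\delta(n,\mathcal F)$ for perfect tilings by copies of members of a family $\mathcal F$. For a single graph, Kühn and Osthus [8] determined this up to an additive constant. Hurley, Joos and Lang [4] studied the related problem in which the mixed tiling is prescribed.

For a graph $Q$, let $\Lambda(Q)\subseteq\mathbb Z^{V(Q)}$ be the group generated by the vectors $(|\psi^{-1}(v)|)_{v\in V(Q)}$, where $F\in\mathcal F$ and $\psi:F\to Q$ is a homomorphism. Say that $Q$ *obstructs* $n$ if some integer vector with coordinate sum $n$ is not in $\Lambda(Q)$. For a disjoint union of cliques $Q=K_{k_1}\cup\dots\cup K_{k_m}$ with all $k_i\ge2$, put
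$$\pi(Q)=\Big(\sum_{i=1}^m\frac{k_i}{k_i-1}\Big)^{-1}.$$
Let $\tau(n)$ be the supremum of $\pi(Q)$ over such unions that obstruct $n$, or $0$ if there are none.

Finally, let $\theta_{\mathcal F}=\min_{F\in\mathcal F}(1-1/\chi_{cr}(F))$. Here $\chi_{cr}(F)=(\chi(F)-1)v(F)/(v(F)-\sigma(F))$, where $\sigma(F)$ is the least size of a class in a proper $\chi(F)$-colouring of $F$.

**Theorem 2.** *For every finite non-empty family $\mathcal F$ of graphs, each with at least one edge,*
$$\delta(n,\mathcal F)=\big(\max\{\theta_{\mathcal F},\tau(n)\}+o(1)\big)n.$$

The constructions in Section 2 are Lee's, analysed exactly. The use of unbalanced super-regular pairs with some slack follows Kühn and Osthus [8]. The description of divisibility by lattices comes from Keevash and Mycroft [5]; see also [4, 9].

## 2. Complete bipartite hosts and the lower bounds

Suppose a tile is properly 2-coloured, and let $X$ be the set of branch vertices of the first colour. The interior of a path replacing an edge of $H[X]$ has one more vertex of the second colour than of the first. The reverse holds for $H[Y]$, and all other interiors are balanced. So the colour classes have sizes
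$$(a_X+c,\ b_X+c)\quad\text{for some integer }c\ge0.\tag{3}$$
Every such pair occurs: subdivide each edge of $H[X]$ and $H[Y]$ once, and then subdivide one edge $2c$ more times. Let $H^*$ be a tile with colour classes of sizes $a$ and $b$.

**Lemma 3.** *(a) If $K_{s,t}$ is tileable, then $t-s\in g\mathbb Z$. If also $g\ge1$, then $bs-at\ge\kappa(t-s)$.*

*(b) Let $g\ge1$. There is $L=L(H)$ such that the following holds. If $s\le t$, $s+t\ge L$, $g\mid t-s$ and $bs-at\ge\kappa(t-s)$, then $K_{s,t}$ is tileable with tiles of order at most $L$.*

*Proof.* (a) By (3), $(s,t)$ is a sum of types and copies of $(1,1)$. The pair $(1,1)$ has difference $0$ and cost $b-a\ge0$.

(b) For each residue, fix a list attaining $\kappa$. Let $(s_0,t_0)$ be the sum of the list for $t-s$. There are integers $j,c$ with
$$(s,t)=(s_0,t_0)+j(a,b)+c(1,1).$$
Comparing costs gives $(b-a)c=bs-at-\kappa(t-s)\ge0$. Comparing differences and using $t\ge s$ shows that $j$ is bounded below in terms of $H$.

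We use the identity $(a,b)+(b,a)=(a+b)(1,1)$. If $j<0$, replace $j(a,b)$ by $|j|(b,a)$ and adjust $c$. The new $c$ is non-negative, because $s+t$ is large and the other terms are bounded. So $(s,t)$ is a sum of types plus $c(1,1)$ with $c\ge0$. By the same identity we may assume $c<a+b$. Since $s+t$ is large, at least one type occurs. Add $c(1,1)$ to it and realise each summand by a tile. ∎

**Lower bounds in Theorem 1.** In case (i), take $K_{s,n-s}$ with $s=\lceil n/2\rceil-1$. The difference $n-2s$ is $1$ for odd $n$ and $2$ for even $n$, so it is not in $g\mathbb Z$. In cases (ii) and (iii), take $K_{s,n-s}$ with $s=\beta(n)-1$. These graphs have minimum degree $s$, and they are not tileable by Lemma 3(a).

In case (iii), also consider the disjoint union $K_{k,k+1}\cup K_{n-2k-1}$, where $k=\lfloor(n+1)/3\rfloor-1$. Since $n\ge3k+2$, it has minimum degree $k$. All degrees of $H$ are even. Applying (1) and (3) to each component of $H$ shows that every bipartite component of a tile has even order. Hence the $2k+1$ vertices of $K_{k,k+1}$ cannot be covered. ∎

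## 3. A partition into super-regular pairs

A pair $(U,W)$ of disjoint vertex sets is *$(\varepsilon,d)$-dense* if $e(U',W')\ge d|U'||W'|$ for all $U'\subseteq U$ and $W'\subseteq W$ with $|U'|\ge\varepsilon|U|$ and $|W'|\ge\varepsilon|W|$. It is *$(\varepsilon,d)$-super-regular* if, in addition, each vertex is adjacent to at least a $d$-fraction of the opposite set. We use the following case of the Blow-up Lemma.

**Blow-up Lemma [6].** *For all $d>0$ and $\Delta$ there is $\varepsilon>0$ such that every sufficiently large $(\varepsilon,d)$-super-regular pair $(U,W)$ with $d\le|U|/|W|\le1/d$ contains a copy of every subgraph of $K_{|U|,|W|}$ of maximum degree at most $\Delta$.*

In this section $1\le a<b$ and $\Delta\ge2$ are arbitrary fixed integers, and $\theta=a/(a+b)$. Choose constants from right to left, with $\gamma$ rational, so that
$$\varepsilon_0\ll\varepsilon\ll d\ll\gamma\ll\eta\ll1/b,\ 1/\Delta.$$
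*Bounded* means at most a constant independent of $n$ and of the host graph. We take $n$ large in terms of all such constants.

An $n$-vertex graph $G$ is *extremal* if some set of at least $(1-\theta-\eta)n$ vertices spans at most $\eta n^2$ edges. Note that
$$\text{if }\delta(G)\ge(\theta+6\eta)n,\text{ then }G\text{ is not extremal.}\tag{4}$$
Indeed, a set of that size has at least $n/2$ vertices and induces minimum degree at least $5\eta n$.

**Lemma 4.** *Let $G$ be a non-extremal $n$-vertex graph with $\delta(G)\ge\theta n$. Then $V(G)$ has a partition into boundedly many sets, called cells, each of size $\Omega(n)$. Moreover, there is a graph $Q$ on the cells, with a perfect matching $W\leftrightarrow W^*$, such that:*

- **(P1)** *every edge of $Q$ is an $(\varepsilon,d)$-dense pair, and every $(W,W^*)$ is $(\varepsilon,d)$-super-regular;*
- **(P2)** *$|W|\ge(\theta+\gamma)(|W|+|W^*|)$ for every cell $W$;*
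- **(P3)** *the $Q$-neighbours of any cell contain at least $\delta(G)-6dn$ vertices in total.*

*Proof.* The degree form of the Regularity Lemma [7, Theorem 1.10] gives a partition $V_0,V_1,\dots,V_p$ and a spanning subgraph $G'$ with these properties:

- $p$ is bounded and $|V_0|\le\varepsilon_0n$;
- $V_1,\dots,V_p$ have a common size $m$ and are independent in $G'$;
- $d_{G'}(v)\ge d_G(v)-(4d+\varepsilon_0)n$ for every vertex $v$;
- for $1\le i<j\le p$, the pair $(V_i,V_j)$ is $\varepsilon_0$-regular in $G'$, with density $0$ or at least $4d$.

Let $R$ be the graph on $\{1,\dots,p\}$ formed by the pairs of positive density. Then $m\,\delta(R)\ge\delta(G)-5dn$.

*Step 1: weights.* Write $\theta+2\gamma=x/(x+y)$ with coprime positive integers $x<y$. We claim that
$$y|N_R(S)|\ge x|S|\quad\text{for all }S\subseteq V(R),\tag{5}$$
where $N_R(S)$ is the set of vertices with a neighbour in $S$.

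If an independent set $S$ violates (5), then
$$m|S|>\frac yx(\theta-5d)n\ge(1-\theta-\eta)n.$$
But $\bigcup_{u\in S}V_u$ spans at most $5dn^2$ edges of $G$, so $G$ is extremal, a contradiction. For general $S$, let $I$ be the set of isolated vertices of $R[S]$. Then $N_R(S)$ contains the disjoint sets $S\setminus I$ and $N_R(I)$, which gives (5).

Form a bipartite graph with $y$ left copies and $y$ right copies of each vertex of $R$. Join left copies of $u$ to right copies of $v$ whenever $uv\in E(R)$. Mark $x$ left copies and $x$ right copies of each vertex. By (5) and Hall's theorem, one matching covers the marked left copies and another covers the marked right copies. By the Mendelsohn–Dulmage theorem [11], a single matching then covers both sets.

Let $z_{uv}=z_{vu}$ be the number of edges of this matching that join a copy of $u$ to a copy of $v$. Then $z_u:=\sum_vz_{uv}$ lies in $[2x,2y]$.

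*Step 2: pieces.* In each $V_u$, choose disjoint *pieces* $U_{uv}$, one for each $v$ with $z_{uv}>0$, of sizes $\lfloor mz_{uv}/z_u\rfloor\ge m/(3y)$. Put $U_{uv}^*=U_{vu}$. For $U=U_{uv}$,
$$\frac{|U|}{|U|+|U^*|}=\frac{z_v}{z_u+z_v}+o(1)\ge\theta+2\gamma-o(1).\tag{6}$$
Join two pieces in $Q$ when their clusters are adjacent in $R$. Such pairs are $(\varepsilon_1,3d)$-dense, where $\varepsilon_1=4y\varepsilon_0$.

*Step 3: exceptional vertices.* In each piece $U$, fewer than $\varepsilon_1|U|$ vertices have fewer than $3d|U^*|$ neighbours in $U^*$. Let $E$ consist of all these vertices and of the vertices in no piece. Then $|E|\le2\varepsilon_1n$.

Call $U$ *suitable* for $v\in E$ if $v$ has at least $3d|U^*|$ neighbours in $U^*$. We have
$$\theta n\le d_G(v)\le|E|+3dn+\sum_{U\text{ suitable}}|U^*|.$$
Since $|U|\ge\theta|U^*|$, the suitable pieces have total size at least $\theta^2n/2$. Give each piece $U$ capacity $\lfloor\sqrt{\varepsilon_1}|U|\rfloor$. The pieces suitable for any given $v$ have total capacity greater than $|E|$. So we can greedily assign each $v\in E$ to a suitable piece without exceeding any capacity.

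The cell $W$ corresponding to $U$ consists of $U\setminus E$ and the vertices assigned to $U$. Thus $|W\triangle U|\le2\sqrt{\varepsilon_1}|U|$, and (P2) follows from (6). Property (P3) follows from the bounds on $\delta(R)$ and $|E|$.

If $W'\subseteq W$ and $|W'|\ge\varepsilon|W|$, then $|W'\cap U|\ge0.9|W'|\ge\varepsilon_1|U|$. Hence the edges of $Q$ are $(\varepsilon,d)$-dense. Every vertex of $W$ has at least $(3d-\varepsilon_1)|U^*|\ge d|W^*|$ neighbours in $W^*$. This proves (P1). ∎

The next two lemmas refer to this partition.

**Lemma 5.** *Let $F$ be a graph of bounded order and maximum degree at most $\Delta$, and let $\psi:F\to Q$ be a homomorphism. For each $u\in V(F)$, let $S_u\subseteq\psi(u)$ have size at least $d|\psi(u)|$. Then, for any bounded set $Z$, the graph $F$ embeds in $G-Z$ with each $u$ mapped into $S_u$.*

*Proof.* Embed the vertices one at a time. For an unembedded vertex $w$, let $C_w$ be the set of vertices of $S_w$ adjacent to the images of all embedded neighbours of $w$. We maintain $|C_w|\ge d^{1+i}|\psi(w)|$, where $i$ is the number of those neighbours.

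Suppose $u$ is next. For each unembedded neighbour $w$ of $u$, (P1) shows that fewer than $\varepsilon|\psi(u)|$ vertices of $\psi(u)$ have fewer than $d|C_w|$ neighbours in $C_w$. This leaves at least $(d^{\Delta+1}-\Delta\varepsilon)|\psi(u)|=\Omega(n)$ choices in $C_u$. Choose an unused one outside $Z$. ∎

**Lemma 6.** *Let $\mathcal F$ be a fixed, possibly infinite, family of graphs of maximum degree at most $\Delta$. Suppose some $F_0\in\mathcal F$ has a proper 2-colouring with class sizes $a,b$. If $Z$ is bounded and $(|W\setminus Z|)_W\in\Lambda(Q)$, then $G-Z$ has a perfect tiling by members of $\mathcal F$ of bounded order.*

*Proof.* Put $N=b^2-a^2$. Modulo $N$, the vector $(|W\setminus Z|)_W$ is a non-negative integer combination of generators of $\Lambda(Q)$. There are only boundedly many possibilities for $Q$ and for this residue vector. So the corresponding members of $\mathcal F$ can be chosen to have bounded total order. Embed their disjoint union in $G-Z$ by Lemma 5, and delete it.

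The remaining part of every cell now has size divisible by $N$. Each matched pair is still $(2\varepsilon,d/2)$-super-regular. If its sizes are $s,t$, then
$$(s,t)=\frac{bt-as}{N}(a,b)+\frac{bs-at}{N}(b,a).$$
The coefficients are integers, and they are non-negative by (P2). So $K_{s,t}$ has a perfect $F_0$-tiling, and the Blow-up Lemma finds one in the pair. ∎

## 4. Theorem 1 for non-extremal graphs

Let $G$ be an $n$-vertex graph whose minimum degree is at least the value in Theorem 1.

First suppose $g=0$. By the Kővári–Sós–Turán theorem, $G$ contains the bipartite graph $H^*$, which is a disjoint union of cycles. An $n$-vertex graph of minimum degree at least $n/2$ that contains a disjoint union of cycles also contains a spanning subdivision of that union [1, 12]. So $G$ is tileable.

From now on $g\ge1$. Put $\Delta=\max\{2,\Delta(H)\}$. Choose a constant $\mu$, and then the constants of Section 3, so that
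$$\eta\ll\mu\ll1/L,\ 1/b,\ 1/(M+1),\ 1/\Delta.$$
In every case $\delta(G)\ge\theta n$. In this section we assume that $G$ is not extremal and apply Lemma 4. We take $\mathcal F$ to be the family of all tiles.

For a component $\mathcal C$ of $Q$, let $V_{\mathcal C}$ be the union of its cells. If $\mathcal C$ is bipartite, its *sides* $A,B$ are the unions of the cells in its two colour classes. We then write $\varphi_{\mathcal C}(S)=|S\cap B|-|S\cap A|$.

**Lemma 7.** *If $Z$ is bounded and $g\mid\varphi_{\mathcal C}(V(G)\setminus Z)$ for every bipartite component $\mathcal C$, then $G-Z$ is tileable with tiles of bounded order.*

*Proof.* Write $\mathbf e_W$ for the unit vectors. Let $W_1\dots W_kW_1$ be a closed walk in $Q$, with $k\ge2$. Map $H^*$ onto the edge $W_1W_2$. We can subdivide one of its edges $k$ times and map the new vertices to $W_2,\dots,W_k,W_1$. Subtracting the two resulting generators gives $\sum_i\mathbf e_{W_i}\in\Lambda(Q)$.

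Taking $k=2$ gives $\mathbf e_W\equiv-\mathbf e_{W'}$ modulo $\Lambda(Q)$ for every edge $WW'$. Taking an odd cycle then gives $\mathbf e_W\in\Lambda(Q)$ for every cell $W$ in a non-bipartite component.

Also $a_X\mathbf e_W+b_X\mathbf e_{W'}\in\Lambda(Q)$ for every type and every edge $WW'$. Hence $g\,\mathbf e_W\in\Lambda(Q)$ for all $W$.

Modulo $\Lambda(Q)$, a bipartite component $\mathcal C$ contributes $\varphi_{\mathcal C}(V(G)\setminus Z)\,\mathbf e_{W_0}$ to the vector $(|W\setminus Z|)_W$, where $W_0$ is any cell in its side $B$. So this vector lies in $\Lambda(Q)$, and Lemma 6 applies. ∎

**Lemma 8.** *Let $\mathcal C$ be a component of $Q$, and let $Z$ be bounded. Let $P$ be a path in $G$ of bounded positive length with both ends in $V_{\mathcal C}$. Then $P$ lies in a tile $T\subseteq G$ of bounded order with $V(T)\setminus V(P)\subseteq V_{\mathcal C}\setminus Z$. If $\mathcal C$ is bipartite and both ends of $P$ lie in its side $B$, then moreover*
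$$\varphi_{\mathcal C}(V(T))\equiv\varphi_{\mathcal C}(V(P))-1\pmod g.$$

*Proof.* Let the ends of $P$ be $x_1\in W_1$ and $x_2\in W_2$. Map $H^*$ onto the edge $W_1W_1^*$, and take an edge $uv$ of $H^*$ with $u\mapsto W_1^*$ and $v\mapsto W_1$. Choose a shortest walk in $Q$ from $W_1$ to $W_2^*$, of length $\ell\ge0$. Obtain $F$ from $H^*-uv$ by attaching a pendant path $v=v_0,v_1,\dots,v_\ell$, mapped along this walk.

By (P1) and Lemma 5, we can embed $F$ avoiding $Z\cup V(P)$, with $u$ adjacent to $x_1$ and $v_\ell$ adjacent to $x_2$. Adding $P$ and these two edges gives $T$.

If $x_1,x_2\in B$, then $u,v_\ell\in A$. Adding to $F$ one new vertex, adjacent to $u$ and $v_\ell$ and coloured like $B$, gives a properly 2-coloured tile. By (3), $\varphi_{\mathcal C}(V(F))+1\equiv0\pmod g$. ∎

It remains to delete boundedly many tiles of bounded order so that Lemma 7 applies.

**Case (i).** Here $\delta(G)\ge n/2$. We may assume that $Q$ has a bipartite component $\mathcal C$. By (P3), both of its sides have size at least $(1/2-6d)n$. By (P3) again, there is no room for another component. So $V(G)=A\cup B$, and we may assume $D:=|B|-|A|\ge0$.

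Let $r$ be the least non-negative residue of $D$ modulo $g$. We may assume $r\ge1$. Since $\delta(G[B])\ge n/2-|A|=D/2$, we have $\delta(G[B])\ge k:=\lceil r/2\rceil$.

We claim that $G[B]$ contains disjoint paths of positive length with exactly $r$ edges in total. This is clear if it has a matching of size $r$. Otherwise it has a vertex cover $S$ with $|S|<2r$. Every vertex of $B\setminus S$ then has at least $k$ neighbours in $S$, and some $k+1$ of these vertices have the same neighbourhood in $S$. This gives a $K_{k,k+1}$, which contains a path with $r$ edges.

Extend the paths to disjoint tiles by Lemma 8. The union $Z$ of these tiles satisfies $\varphi_{\mathcal C}(Z)\equiv r\equiv D\pmod g$, as required.

**Case (ii).** If $g=1$, take $Z=\emptyset$. Let $g=2$, and let $J$ be a component of $H$ with $v(J)+e(J)$ odd. Subdivide every edge of $H$ once. The resulting tile has even order $v(H)+e(H)$. It is the disjoint union of two bipartite graphs of odd order, one arising from $J$ and one from $H-J$.

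Since $n$ is even, the components $\mathcal C$ with $|V_{\mathcal C}|$ odd can be paired. For each pair, use Lemma 5 to embed one of these two graphs in each component of the pair. After deleting these tiles, every $V_{\mathcal C}$ has an even number of remaining vertices. So Lemma 7 applies.

**Case (iii).** Write $\delta=\delta(G)$, so that $n\le3\delta+1$. We may assume that some bipartite component has sides $A,B$ with $|A|+|B|$ odd. Since $n$ is even, $C=V(G)\setminus(A\cup B)$ is non-empty.

By (P3), every component, and each side of every bipartite component, contains at least $(1/3-7d)n$ vertices of $G$. Hence $C=V_{\mathcal C'}$ for a single non-bipartite component $\mathcal C'$. It therefore suffices to find a tile of bounded order that meets $A\cup B$ in an odd number of vertices.

If $A$ or $B$ spans an edge, then Lemma 8 applied to that edge gives such a tile. So assume that both are independent in $G$.

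If $|A|,|B|\ge\delta$ and $|C|\ge\delta+1$, then $n\ge(2\delta+1)+(\delta+1)$, a contradiction. So either every vertex of $C$ has a neighbour in $A\cup B$, or every vertex of one of $A,B$ has a neighbour in $C$. In particular, at least three edges join $A\cup B$ to $C$. By symmetry, we may take distinct edges $xy$ and $x'y'$ with $x,x'\in B$ and $y,y'\in C$.

If $x=x'$, apply Lemma 8 to the path $yxy'$ and the component $\mathcal C'$. The resulting tile meets $A\cup B$ only in $x$.

If $x\ne x'$, join $y$ to $y'$ by a path of bounded length in $G[C]$. This is trivial when $y=y'$. Otherwise, let $y\in W_1$ and $y'\in W_2$. Apply Lemma 5, avoiding $y,y'$, to a path mapped along a walk of bounded positive length from $W_1^*$ to $W_2^*$, with its ends restricted to $N(y)$ and $N(y')$.

The path $xy\dots y'x'$ meets $A\cup B$ exactly in its two ends, both of which lie in $B$. Lemma 8 extends it to the required tile. ∎

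## 5. Theorem 1 for extremal graphs

Now let $G$ be extremal. By (4), we are in case (ii) or (iii). So $\delta(G)\ge\beta(n)\ge\theta n$, and $g\mid n-2s$ for every integer $s$.

*Step 1: the bipartition.* Choose $B_0$ of size $\lceil(1-\theta-\eta)n\rceil$ spanning at most $\eta n^2$ edges, and let $A_0$ be its complement. Then
$$e(A_0,B_0)\ge\theta n|B_0|-2\eta n^2\ge|A_0||B_0|-3\eta n^2.$$
Let $A$ be the set of vertices with at least $\mu n$ neighbours in $B_0$, and let $B=V(G)\setminus A$. Then $|A\setminus A_0|\le2\eta n/\mu$. Each vertex of $A_0\setminus A$ has at least $n/3$ non-neighbours in $B_0$, so $|A_0\setminus A|\le9\eta n$.

Put $\rho=\sqrt\eta$. Then $|A\triangle A_0|\le\rho n/2$, and it follows that:

- **(E1)** $\big||A|-\theta n\big|\le\rho n$, and at most $\rho n^2$ pairs in $A\times B$ are non-adjacent;
- **(E2)** every vertex of $A$ has at least $\mu n/2$ neighbours in $B$;
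- **(E3)** every vertex of $B$ has at most $2\mu n$ neighbours in $B$, and hence at most $3\mu n$ non-neighbours in $A$.

*Step 2: a matching in $B$.* Put $s=|A|$, $t=|B|$, and
$$k=\max\{0,\beta(n)-s\},\qquad m=g(a+b+M)k.$$
By (2) and (E1), $k\le2\rho n$. So $m\le\mu n/8$ and $s\le t-m$. Also $g\mid t-m-s$. We claim that
$$bs-a(t-m)\ge\kappa(t-m-s).\tag{7}$$
If $k=0$, this is immediate from the definition of $\beta(n)$. If $k\ge1$, then $bs-at=(a+b)(s-\theta n)\ge-(a+b)k$, so the left side of (7) is at least $M$. This proves (7). By Lemma 3(b), $K_{s,t-m}$ is tileable with tiles of order at most $L$.

The graph $G[B]$ has minimum degree at least $k$, so it has at least $kn/4$ edges. Its maximum degree is at most $2\mu n$. Hence any maximal matching in it has at least $k/(16\mu)\ge m$ edges. Fix a matching of size $m$ in $G[B]$.

*Step 3: merging.* Replace each matching edge $yy'$ by one *merged* vertex, adjacent to the common neighbours of $y$ and $y'$ in $A$. This turns $G[A,B]$ into a bipartite graph with classes $A$ and $B'$, where $|B'|=t-m$.

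At most $\rho n^2$ pairs in $A\times B'$ are non-adjacent. Every vertex of $A$ has at least $\mu n/2-2m\ge\mu n/4$ neighbours in $B'$. Every vertex of $B'$ has at most $6\mu n$ non-neighbours in $A$.

Subsets of $A$ and $B'$ of relative size at least $\rho^{1/3}$ span at least $\rho^{2/3}\theta^2n^2/4\ge2\rho n^2$ pairs, so the density between them is at least $1/2$. Thus $(A,B')$ is $(\rho^{1/3},\mu/4)$-super-regular. By the Blow-up Lemma, it has a perfect tiling by tiles of order at most $L$.

*Step 4: unmerging.* We first arrange that no merged vertex is isolated in its tile. Suppose that a merged vertex $w$ is isolated. There are at least $n/(2L)>6\mu n+m$ tiles. So some tile contains no merged vertex and no non-neighbour of $w$ in $A$. That tile has a non-isolated vertex $w'\in B'$, and we can exchange the roles of $w$ and $w'$. Repeat until no merged vertex is isolated.

Now let $w$ be a merged vertex arising from $yy'$, and let $wx$ be an edge of its tile. Replace $w$ by $y$, and replace the edge $wx$ by the path $yy'x$. The result is again a tile. Doing this for every merged vertex gives a perfect tiling of $G$ by tiles of order at most $2L$.

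This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Write $\theta=\theta_{\mathcal F}$, and let $F_0\in\mathcal F$ attain it. Since $\chi-1<\chi_{cr}\le\chi$, the number $r_0=\chi(F_0)$ is the least chromatic number in $\mathcal F$.

Let $Q$ be a union of cliques. If $F_0$ maps homomorphically to $Q$, then whether $Q$ obstructs $n$ depends only on $n$ modulo $v(F_0)$. Otherwise $\Lambda(Q)=0$, and $Q$ obstructs every $n$. So we may restrict $n$ to one residue class modulo $v(F_0)$. The set of obstructing unions is then fixed, and $\tau=\tau(n)$ and $\lambda=\max\{\theta,\tau\}$ are constants.

**Lower bound.** Put $\alpha=\sigma(F_0)/v(F_0)$. Take the complete $r_0$-partite graph on $n$ vertices whose first class has size $\lceil\alpha n\rceil-1$ and whose other classes are as equal as possible. Its minimum degree is $\theta n-O(1)$. Every copy of a member of $\mathcal F$ has at least an $\alpha$-fraction of its vertices in the first class. So there is no perfect tiling.

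Next, let $Q=K_{k_1}\cup\dots\cup K_{k_m}$ obstruct $n$. Choose an integer vector $\mathbf x$ with sum $n$ whose coordinates on $K_{k_i}$ are $\pi(Q)n/(k_i-1)+O(1)$. At least one of the vectors $\mathbf x$ and $\mathbf x+\mathbf e_u-\mathbf e_v$, for $u,v\in V(Q)$, lies outside $\Lambda(Q)$. Otherwise $\Lambda(Q)$ would contain every integer vector with sum $n$. The blow-up of $Q$ with these class sizes has minimum degree $\pi(Q)n-O(1)$ and no perfect tiling.

Hence $\delta(n,\mathcal F)\ge(\lambda-o(1))n$.

**Upper bound.** The case $\lambda=1$ is trivial. Fix $\zeta>0$, and let $G$ have $n$ vertices and $\delta(G)\ge(\lambda+\zeta)n$.

*Suppose $\lambda<1/2$.* Then $F_0$ is bipartite, with class sizes $a<b$ satisfying $\theta=a/(a+b)$. Use Section 3 with $\eta\le\zeta/6$ and with $\Delta$ bounding the degrees in $\mathcal F$. By (4), Lemma 4 applies and gives a graph $Q$.

Suppose the $i$th component of $Q$ covers $n_i$ vertices of $G$. Choose a maximum clique in it, of order $k_i\ge2$. No cell is adjacent to all cells of this clique. Summing (P3) over the clique therefore gives
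$$k_i(\delta(G)-6dn)\le(k_i-1)n_i.$$
So the union $Q_0$ of the chosen cliques has $\pi(Q_0)\ge\delta(G)/n-6d>\tau$. Hence $Q_0$ does not obstruct $n$.

If cells $W,W'$ have a common neighbour $W''$, then $\mathbf e_W-\mathbf e_{W'}\in\Lambda(Q)$. To see this, map $F_0$ onto $WW''$ and move one vertex from $W$ to $W'$. Every cell is joined to a cell of $Q_0$ by a walk of even length. So $(|W|)_W$ is congruent modulo $\Lambda(Q)$ to a vector supported on $Q_0$ with sum $n$. That vector lies in $\Lambda(Q_0)\subseteq\Lambda(Q)$. Lemma 6 now gives a perfect tiling.

*Suppose $1/2\le\lambda<1$.* We use the following case of the Kühn–Osthus theorem [8]. Let $\chi(F)\ge3$, and suppose some optimal colouring of $F$ has two classes whose sizes differ by one. Then minimum degree $(1-1/\chi_{cr}(F))n+O(1)$ forces a perfect $F$-tiling whenever $v(F)\mid n$.

Choose $r\ge3$ with $1-1/(r-1)\le\lambda<1-1/r$. Then $r_0\le r$, and $K_r$ does not obstruct $n$. So $\Lambda(K_r)$ contains every integer vector with sum $n$, and hence contains $(-1,1,0,\dots,0)$.

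The $r$ cyclic shifts of any generator add up to a positive multiple of $(1,\dots,1)$. Adding such sums removes negative coefficients. So $\mathbf x=(c-1,c+1,c,\dots,c)$ is a sum of generators for some $c\ge2$.

Let $f=v(F_0)$. Put $p=\sigma(F_0)$ if $r_0=r$, and $p=0$ otherwise. Properly colour $F_0$ with $r$ colours so that the first class has size $p$. Shifting the other colours cyclically shows that $\mathbf y=((r-1)p,f-p,\dots,f-p)$ is a sum of generators.

The complete $r$-partite graph $F$ with class sizes $\mathbf x+j\mathbf y$ therefore has a perfect $\mathcal F$-tiling. Its second and third classes differ in size by one. As $j\to\infty$,
$$1-\frac1{\chi_{cr}(F)}\to1-\frac{1-p/f}{r-1}\le\lambda.$$
Fix $j$ so that the left side is at most $\lambda+\zeta/2$.

Since $K_r$ does not obstruct $n$, the number $n$ is an integer combination of orders of $r$-colourable members of $\mathcal F$. So some disjoint union $F'$ of boundedly many such members has $v(F')\equiv n\pmod{v(F)}$. By the Erdős–Stone theorem, $G$ contains $F'$. By the Kühn–Osthus theorem, the rest of $G$ has a perfect $F$-tiling. ∎

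## 7. Examples

Throughout this section, $n$ is sufficiently large.

**Cliques.** By (1), $K_r$ has $g=\gcd(r-3,\,r(r-3)/2)$. Theorem 1 gives the following values.

| $H$ | $\delta_{\rm sub}(n,H)$ |
|---|---|
| $K_2$ | $\lceil n/3\rceil$ |
| $K_4$ | $\lceil2n/5\rceil$ for even $n$, and $\lceil(2n+1)/5\rceil$ for odd $n$ |
| $K_5$ | $\lceil n/3\rceil$ if $n\equiv0,2,4,7,11,13\pmod{15}$; $\lceil n/3\rceil+2$ if $n\equiv12\pmod{15}$; $\lceil n/3\rceil+1$ otherwise |
| $K_7$ | $\lfloor(n+1)/3\rfloor$ for even $n$, and $(n+1)/2$ for odd $n$ |
| $K_3$, $K_6$, $K_r$ with $r\ge8$ | $\lceil n/2\rceil$ |

The first four rows come from these calculations.

- For $K_2$, we have $(a,b)=(1,2)$ and $\kappa=0$.
- For $K_4$, the types up to reversal are $(4,6)$, $(3,4)$ and $(3,3)$. So $\kappa$ is $0$ on even numbers and $2$ on odd numbers.
- For $K_5$, they are $(5,10)$, $(4,7)$ and $(4,5)$. Lists of copies of $(4,7)$ are optimal, so $\kappa(j)=5\,(2j\bmod5)$.
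- For $K_7$, the type $(7,21)$ gives $\theta<1/3$.

**The constant $C_H$ is unbounded.** Let $H=K_{1,k}$ with $k\ge3$. The types up to reversal are $(1+i,k)$ for $0\le i\le k$. Thus $g=1$, $(a,b)=(1,k)$ and $\kappa(1)=k(k-2)$. For every $j$, the pair $(j+k-3,\,jk-1)$ has difference $1$ modulo $k-1$ and cost $k(k-3)+1<\kappa(1)$. Hence
$$\delta_{\rm sub}(n,K_{1,k})>\theta n+k-3\quad\text{when }n\equiv k-4\pmod{k+1}.$$

**A finite family.** Let $\mathcal F=\{K_2,K_{1,3},K_5\}$, so $\theta_{\mathcal F}=1/4$. A union of cliques obstructs odd $n$ exactly when one of its cliques has order at most $4$. It obstructs even $n$ exactly when, in addition, it has at least two cliques. By Theorem 2, the threshold is $(3/4+o(1))n$ for odd $n$ and $(3/7+o(1))n$ for even $n$.

**The error in Theorem 2 need not be bounded.** For $\mathcal F=\{K_2,K_{2,2,3}\}$, Theorem 2 gives $(1/2+o(1))n$. Fix a positive integer $c$, and let $n$ be odd. Join an independent set of size $\lfloor n/2\rfloor-c$ completely to a $C_4$-free graph of minimum degree at least $2c+1$ on the remaining vertices. The resulting graph has minimum degree at least $n/2+c$. It has odd order and contains no $K_{2,2,3}$, so it has no perfect $\mathcal F$-tiling.
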